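\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Av}{\mathbb{E}}
\begin{document}
\title{Resonances of unbounded order and almost ballistic transport in continuous random chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuous Random Dimer model of S\'anchez and Dom\'\i nguez-Adame has infinitely many resonances, but each is a simple zero of the reflection amplitude and carries only about $\sqrt N$ extended states in a chain of $N$ cells. We prove that one arbitrarily weak defect, confined to a single cell of a Kronig-Penney lattice, can have infinitely many resonances whose orders form any prescribed sequence. When the orders are unbounded, a random chain of such defects has $N^{1-o(1)}$ extended states, and generic wave packets have mean square displacement $t^{2-o(1)}$ instead of $t^{3/2}$. Both statements hold for every realization, with no time average. For a free host we find the density threshold for the resonances that can be prescribed. We also show that the slowest possible decay of the finite-temperature conductance is $\exp[-(\ln N)^{2/3+o(1)}]$, and that a smooth defect attains it.
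\end{abstract}
\maketitle

Anderson localization \cite{Anderson} in one dimension fails at an energy where the individual defects do not reflect. The standard example is the Random Dimer model of Dunlap, Wu, and Phillips \cite{DWP}, in which such a resonance leaves about $\sqrt N$ states of a chain of $N$ sites extended. S\'anchez and Dom\'\i nguez-Adame \cite{SDA} found that its Kronig-Penney counterpart, the continuous Random Dimer model (CRDM), has infinitely many resonances, and gave numerical evidence for a correspondingly large number of extended states. These resonances are simple zeros, however, and the localization length diverges at each of them with the same exponent $2$ as in the discrete model \cite{SDBI}.

Rigorous work has since confirmed this picture. For tight-binding chains made of two blocks, Jitomirskaya, Schulz-Baldes, and Stolz \cite{JSS} obtained $N^{1/2-\epsilon}$ extended states and the lower bound $q-1/2$ for the growth exponent of the time-averaged $q$th moment of position. This exponent is exact for generic resonances \cite{JS}. Damanik, Lenz, and Stolz \cite{DLS} proved the same lower bound for continuous chains, including one with infinitely many resonances. The exponents found at resonances of band-edge type are smaller \cite{DKS,NX}. Reference \cite{JSS} also introduced resonances of higher order $m$, at which the Lyapunov exponent vanishes with power $2m$. A fixed order still falls short of ballistic behavior by a power, and a tight-binding chain of two blocks has only finitely many resonances. Almost ballistic motion with localized eigenfunctions is known for specially constructed nonrandom potentials, along a sequence of times \cite{RJLS}.

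We show here that the continuum allows the whole gap to the ballistic exponents to be closed, in a chain with independent disorder and only one kind of defect. The mechanism is an infinite sequence of resonances of increasing order. We first construct the defects [results (A) and (B)], then treat individual realizations of the chain [result (C)], and finally study averages and the optimal decay of the conductance [results (D) and (E)].

The Hamiltonian is
\begin{equation}
\label{H}
H=-\frac{d^2}{dx^2}+\lambda\sum_n\delta(x-n)+\sum_n\omega_nV(x-n),\qquad\lambda\ge0 .
\end{equation}
The \emph{defect} $V$ is a real continuous function that vanishes outside $(0,1)$. The $\omega_n\in\{0,1\}$ are independent and equal to $1$ with probability $p\in(0,1)$. The dimer of the CRDM is the limit in which $V$ shrinks to two equal delta functions at the ends of the cell. Throughout, $c$ and $C$ denote positive constants that do not depend on $N$, on time, or on the realization.

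Put $E=k^2$. Inside a band, the host has a Bloch solution with $\phi(x+1)=e^{i\theta}\phi(x)$, where
\begin{equation}
\label{disp}
\cos\theta=\cos k+\frac{\lambda}{2k}\sin k .
\end{equation}
For $\lambda=0$ we take $\phi=e^{ikx}$ and $\theta=k$. Let $u$ solve $-u''+Vu=k^2u$ on $(0,1)$, with the same value and derivative as $\phi$ at $0^+$. At $1^-$ its value and derivative are those of $a\phi+b\bar\phi$, with $|a|^2-|b|^2=1$. Writing $W=\phi\bar\phi'-\phi'\bar\phi$ and integrating the derivatives of the Wronskians of $u$ with $\phi$ and $\bar\phi$, we get
\begin{equation}
\label{ab}
Wb=J(k)\equiv\int_0^1V\phi u\,dx,\qquad W(1-a)=\int_0^1V\bar\phi u\,dx .
\end{equation}
The reflection amplitude of the defect has modulus $\rho=|b/a|$. A \emph{resonance of order $m$} is a zero of $b$ of multiplicity $m$.

We shall work near large wave numbers $k_0\in\pi(\mathbb Z+\frac14)$. In the complex disc $|k-k_0|\le\frac12$, $|\sin k|$ is bounded below. Hence Eq.~(\ref{disp}) has an analytic solution $\theta=k+O(1/k_0)$, and on $(0,1)$ we may take
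\[
\phi=e^{ikx}+re^{-ikx},\qquad r=\frac{e^{i\theta}-e^{ik}}{e^{-ik}-e^{i\theta}}=O(1/k_0).
\]
Then $W=-2ik(1-r\bar r)$, where barred quantities are continued analytically from real $k$. The Volterra equation $u=\phi+k^{-1}\int_0^x\sin k(x-y)V(y)u(y)\,dy$ gives $u=e^{ikx}+O(1/k_0)$, and therefore
\begin{equation}
\label{Born}
J(k)=\int_0^1Ve^{2ikx}dx+O(1/k_0),\qquad a=1+O(1/k_0).
\end{equation}
The errors are uniform when $\max|V|$ is bounded. By Cauchy's formula, these estimates may be differentiated any number of times for $|k-k_0|\le\frac14$. We call $k_0\in\pi(\mathbb Z+\frac14)$ \emph{admissible} if it is large enough, in terms of $\lambda$ and a bound on $\max|V|$, for these errors to be small.

\emph{(A) Let $\lambda\ge0$, let $m_1,m_2,\dots$ be any positive integers, let $V_0$ be any defect, and let $\epsilon>0$. There are a defect $V$ with $\max|V-V_0|\le\epsilon$ and admissible $k_1<k_2<\cdots$ such that each $k_j$ is a resonance of $V$ of order exactly $m_j$.}

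Thus $V$ can be arbitrarily weak, or arbitrarily close to a slightly smeared dimer. To prove (A), choose functions $g_{j,s}$, $0\le s\le m_j$, each equal to $x(1-x)$ times a real polynomial of degree at most $m_j$, such that
\[
\int_0^1g_{j,s}\,x^{s'}dx=\delta_{ss'},\qquad 0\le s,s'\le m_j .
\]
They exist because the Gram matrix of the monomials with weight $x(1-x)$ is invertible. For $\xi_j\in\mathbb C^{m_j+1}$, with the maximum norm, set
\[
h_j[\xi_j](x)=2\,\mathrm{Re}\Big(e^{-2ik_jx}\sum_s\xi_{j,s}\,g_{j,s}(x)\Big),\qquad 0\le x\le1 .
\]
We have $|h_j|\le L_j|\xi_j|$ with $L_j$ independent of $k_j$. Before choosing any $k_j$, fix numbers $\epsilon_j>0$ that decrease so fast that
\[
\sum_jL_j\epsilon_j\le\epsilon,\qquad\sum_{l>j}L_l\epsilon_l\le\epsilon_j/4 .
\]
Let $\mathcal K$ be the product of the balls $|\xi_j|\le\epsilon_j$, which is convex and compact in the product topology. The map $\xi\mapsto V[\xi]=V_0+\sum_jh_j[\xi_j]$ is continuous from $\mathcal K$ to $C[0,1]$.

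Let $\Gamma_j(\xi)$ be the vector with components $(2i)^{-s}J^{(s)}(k_j)$, $0\le s\le m_j$, computed for the defect $V[\xi]$. By Eq.~(\ref{Born}),
\[
\Gamma_{j,s}(\xi)=\int_0^1x^se^{2ik_jx}\,V[\xi]\,dx+O(1/k_j),
\]
with a constant that does not depend on $\xi$ or on the other $k_l$. Suppose $k_1,\dots,k_{j-1}$ have been chosen, and split $V[\xi]$ into three parts. The part $V_0+\sum_{l<j}h_l$ ranges over a fixed bounded subset of a finite-dimensional space. By the Riemann-Lebesgue lemma, its contribution tends to zero uniformly as $k_j\to\infty$. The term $h_j$ contributes $\xi_{j,s}+O(1/k_j)$, the remainder being an integral containing $e^{4ik_jx}$. The terms with $l>j$ contribute at most $\epsilon_j/4$, whatever the later $k_l$ may be. We can therefore choose the $k_j$ in succession so that
\[
|\Gamma_j(\xi)-\xi_j|\le\epsilon_j/2\qquad\text{for all $j$ and all $\xi\in\mathcal K$.}
\]
With $\tau_j=(0,\dots,0,\epsilon_j/2)$, the map $\xi\mapsto(\xi_j-\Gamma_j(\xi)+\tau_j)_j$ is continuous and sends $\mathcal K$ into itself. The Schauder-Tychonoff theorem provides a fixed point. There $\Gamma_j=\tau_j$ for every $j$, so $J$ has a zero of order exactly $m_j$ at $k_j$. This proves (A).

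The wave numbers obtained in this way grow very quickly. For $\lambda=0$ one can do much better, because $b$ itself can be prescribed: \emph{if $f$ is real, smooth, compactly supported in $(0,1)$, and $\int|f|$ is small enough, then some smooth defect has}
\begin{equation}
\label{PW}
b(k)=\int_0^1f(y)e^{2iky}dy .
\end{equation}
This is a version of a known Paley-Wiener property of the scattering transform \cite{Kor}, and we include a short proof. Take $V=Q'+Q^2$ with $Q$ real and compactly supported in $(0,1)$, and define $v$ by $u'-Qu=ikv$. The functions $y_1=e^{-ikx}(u+v)/2$ and $y_2=e^{ikx}(u-v)/2$ satisfy
\[
y_1'=Qe^{-2ikx}y_2,\qquad y_2'=Qe^{2ikx}y_1 ,
\]
and pass from $(1,0)$ to $(a,b)$ across the cell. Iteration gives
\[
b=\sum_{n\ \mathrm{odd}}\int_{x_1<\dots<x_n}Q(x_1)\cdots Q(x_n)\,e^{2ik(x_1-x_2+\dots+x_n)}\,dx_1\cdots dx_n .
\]
Using $y=x_1-x_2+\dots+x_n$ as a variable in place of $x_n$, we obtain Eq.~(\ref{PW}) with $f=\mathcal F(Q)=Q+\mathcal F_3(Q)+\mathcal F_5(Q)+\cdots$. Each $\mathcal F_n$ comes from a real $n$-linear map on $L^1(\mathbb R)$ of norm at most $1$. So $\mathcal F$ is analytic near $0$, where its derivative is the identity. It commutes with translations. Since $x_1\le y\le x_n$, it also preserves the property of being supported in a given interval. Its local inverse, obtained by iterating $Q\mapsto f+Q-\mathcal F(Q)$, is smooth and shares both properties. If $f$ is smooth, then $s\mapsto Q(\cdot-s)=\mathcal F^{-1}(f(\cdot-s))$ is a smooth curve in $L^1$. All derivatives of $Q$ are then integrable, so $Q$ and $V$ are smooth.

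\emph{(B) Let $\lambda=0$, and let distinct $k_j>0$ and orders $m_j$ be given. Let $\ell$ be the supremum of the $L$ for which the functions $x^se^{\pm ik_jx}$, $0\le s<m_j$, are complete in $L^2(-L,L)$. If $\ell<1$, some nonzero smooth defect has a resonance of order at least $m_j$ at every $k_j$. If $\ell>1$, no nonzero defect does.}

If $\ell<L<1$, some nonzero $g\in L^2(-L,L)$ annihilates all these functions. The system is closed under conjugation, so $g$ can be taken real. Convolution with a narrow bump makes it smooth, and a small multiple of $g(2y-1)$ is then the required $f$ in Eq.~(\ref{PW}). Conversely, suppose that $V\ne0$ has the stated resonances. The Volterra equation gives $|u(x)|\le Ce^{x|\mathrm{Im}\,k|}$, so $e^{-ik}J(k)$ is entire and bounded by $Ce^{|\mathrm{Im}\,k|}$. It vanishes to order at least $m_j$ at $\pm k_j$. It does not vanish identically, because no nonzero compactly supported potential is reflectionless (Lemma 2.2 of Ref.~\cite{DSS}). After multiplication by $k^{-1}\sin\epsilon k$, it is the Fourier transform of a nonzero element of $L^2(-1-\epsilon,1+\epsilon)$ that annihilates the system. Hence $\ell\le1$, and (B) follows.

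Completeness of exponentials plays a similar role in inverse eigenvalue problems \cite{Horvath}. By the theorem of Beurling and Malliavin \cite{BM}, $\ell$ is $\pi$ times their density of the points $\pm k_j$, counted with multiplicity. The dimer, with one simple zero per interval of length $\pi$, already has $\ell=1$. What can be gained is therefore a regrouping of the zeros. An explicit example is
\begin{equation}
\label{example}
b(k)=e^{ik}\,\hat g(k)\prod_{j\ge2}\cos^{m_j}\!\Big(\frac{\pi k}{2k_j}\Big),\qquad
k_j=\pi\big(2^j+\tfrac14\big),\qquad m_j=\big\lceil2^j/j^2\big\rceil .
\end{equation}
Here $\hat g(k)=\int ge^{ikx}dx$, where $g\ge0$ is a nonzero smooth function supported in $[-\frac13,\frac13]$, with small integral $\int g\le1$. The product is the Fourier transform of a probability measure supported in $|x|\le\sum_j\pi m_j/2k_j<0.6$. Thus (\ref{example}) has the form (\ref{PW}) and belongs to a smooth defect. Since $\pi/2k_j<\frac18$,
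\begin{equation}
\label{small}
|b(k)|\le\tfrac18|k-k_j|^{m_j}\qquad\text{for all real $k$ and all $j\ge2$.}
\end{equation}

We turn to the disordered chain, with any $\lambda\ge0$. Write the value and derivative of a solution at $n^+$ as those of $\alpha_n\phi+\beta_n\bar\phi$ at $0^+$. Crossing cell $n$ multiplies the column $(\alpha_n,\beta_n)$ by $M_{\omega_n}$, where
\begin{equation}
\label{M}
M_0=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\qquad
M_1=M_0\begin{pmatrix}a&\bar b\\b&\bar a\end{pmatrix}.
\end{equation}
For $(\alpha_0,\beta_0)=(1,0)$, the transmission coefficient of $N$ cells embedded in the host is $T_N=|\alpha_N|^{-2}$.

Fix an admissible resonance $k_j$; constants may now depend on it. Let $\Phi_j$ be the solution at $k_j$ with $(\alpha_0,\beta_0)=(1,0)$, which is bounded because $b(k_j)=0$. For real $k$ define $\eta_0=\theta$, $\eta_1=\theta+\arg a$, and accumulated phases $\Theta_0=0$, $\Theta_{n+1}=\Theta_n+\eta_{\omega_n}$ for $n\in\mathbb Z$. By Eq.~(\ref{Born}), for $|k-k_j|\le\frac14$ and $n\ne0$,
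\begin{equation}
\label{phase}
\tfrac34\le n^{-1}\partial_k\Theta_n\le\tfrac54,\qquad|\partial_k^s\Theta_n|\le C_s|n|\quad(s\ge1).
\end{equation}

\emph{(C) Let the admissible resonance $k_j$ have order at least $m\ge2$. The following hold for every realization.}

\emph{(i) For large $N$, the chain on $[0,N]$ with Dirichlet ends has at least $cN^{1-1/m}$ eigenstates with $|k-k_j|\le N^{-1/m}$. Each has probability between $c/N$ and $C/N$ in every cell.}

\emph{(ii) Let $\psi\in L^1\cap L^2$ be normalized, with $I=|\langle\Phi_j,\psi\rangle|>0$, and put $\psi_t=e^{-iHt}\psi$. There is $c_I>0$ such that, for all large $t$,}
\begin{equation}
\label{front}
\int_{k_jt}^{4k_jt+1}|\psi_t|^2dx\ge c_I\,t^{-3/(2m)} .
\end{equation}

For (i), the real solution that vanishes at $0$ has $\alpha_0=i/\phi(0)$ and $\beta_n=\bar\alpha_n$. It vanishes at $N$ exactly when $\alpha_N/\alpha_0$ is real. In the stated window $|b|\le C/N$, and Eq.~(\ref{M}) gives $\ln(\alpha_{n+1}/\alpha_n)=i\eta_{\omega_n}+O(|b|)$. Hence
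\[
\ln(\alpha_n/\alpha_0)=i\Theta_n+O(1),\qquad0\le n\le N,
\]
with a branch that is continuous in $k$. By Eq.~(\ref{phase}), its imaginary part at $n=N$ increases by at least $\frac32N^{1-1/m}-C$ across the window, which gives the count. Its real part is bounded, and the squared norm of the solution in cell $n$ is comparable to $|\alpha_n|^2$. This proves (i).

For (ii) we build an almost exact wave packet that is never reflected, and test $\psi_t$ against it. Let $\zeta$ be smooth, equal to $0$ near $x=0$ and to $1$ near $x=1$. On $(0,1)$ put
\[
u_0=\phi,\qquad u_1=u+\zeta\,\big[(e^{i\arg a}-a)\phi-b\bar\phi\,\big],
\]
and define $\Phi(x,k)=e^{i\Theta_n}u_{\omega_n}(x-n)$ for $n<x<n+1$. At $1^-$, $u_1$ has the value and derivative of $e^{i\arg a}\phi$, so $\Phi$ satisfies the matching conditions at all the delta functions exactly. It is bounded uniformly in $x$ and $k$, and $\Phi(\cdot,k_j)=\Phi_j$. The residual $(-\partial_x^2+V-k^2)u_1$ is a combination of $b$ and $e^{i\arg a}-a$, with bounded coefficients that are smooth in $k$. Since $|a|^2=1+|b|^2$, it vanishes to order at least $m$ at $k_j$. Its $s$th derivative in $k$ is therefore $O(\Delta^{m-s})$ for $|k-k_j|\le\Delta\le\frac14$.

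Take a smooth $\chi\ge0$ supported in $[-1,1]$, with $\int\chi=1$, and set
\[
\Psi_t(x)=\int\chi\Big(\frac{k-k_j}{\Delta}\Big)e^{-ik^2t}\Phi(x,k)\,dk,\qquad R_t=(H-i\partial_t)\Psi_t .
\]
Everywhere, $|\Psi_t|\le C\Delta$ and $|R_t|\le C\Delta^{m+1}$. Call the cells with $k_jt\le n\le4k_jt$ the front. In any other cell, Eq.~(\ref{phase}) shows that the $k$ derivative of the phase $\Theta_n-k^2t$ has modulus at least $c(|n|+t)$, while its higher derivatives are $O(|n|+t)$. Three integrations by parts give, outside the front,
\begin{equation}
\label{tails}
|\Psi_t(x)|+\Delta^{-m}|R_t(x)|\le C\Delta\,[1+\Delta(|n|+t)]^{-3}.
\end{equation}
The same argument applies to $\partial_t\Psi_t$, so $\Psi_t$ lies in the domain of $H$. Summing over cells gives $\|\Psi_0\|\le C\Delta^{1/2}$ and $\|R_s\|\le C\Delta^{m+1}(s+1/\Delta)^{1/2}$. For $\Delta t\ge1$, Duhamel's formula yields
\begin{equation}
\label{Duhamel}
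\|\Psi_t-e^{-iHt}\Psi_0\|\le\int_0^t\|R_s\|\,ds\le C\Delta^{m+1}t^{3/2}.
\end{equation}

Now choose $\Delta=\kappa t^{-3/(2m)}$, with $\kappa$ so small that the right side of Eq.~(\ref{Duhamel}) is at most $I\Delta/4$. As $t\to\infty$, dominated convergence gives $|\langle\Psi_0,\psi\rangle|=\Delta(I+o(1))$. Unitarity then implies
\[
|\langle\Psi_t,\psi_t\rangle|\ge\Delta\big(\tfrac34I-o(1)\big),\qquad\|\Psi_t\|\le C\Delta^{1/2}.
\]
By Eq.~(\ref{tails}), the norm of $\Psi_t$ outside the front is at most $C\Delta^{-2}t^{-5/2}$, which is $o(\Delta)$ because $m\ge2$. The overlap must therefore come from the front. By the Schwarz inequality, the probability of $\psi_t$ there is at least $cI^2\Delta$. This proves Eq.~(\ref{front}).

Apply (C) to a defect from (A) with $m_j\to\infty$, or to the defect (\ref{example}). For every $\epsilon>0$, some fixed bounded energy window contains at least $N^{1-\epsilon}$ extended states for all large $N$. Moreover, if $\langle\Phi_j,\psi\rangle\ne0$ for infinitely many $j$, then
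\begin{equation}
\label{main}
\liminf_{t\to\infty}\frac{\ln\int|x|^q|\psi_t|^2dx}{\ln t}\ge q\qquad\text{for every }q>0 .
\end{equation}
The condition on $\psi$ is generic. Let $\psi$ be any nonzero, exponentially decaying packet, for instance a Gaussian. The function $s\mapsto\langle\Phi_j,e^{isx}\psi\rangle$ is analytic near the real axis. It is not identically zero, since $\Phi_j$ carries a current and so has no nodes. Hence, in each realization, Eq.~(\ref{main}) holds for $e^{isx}\psi$ for all but countably many $s$.

The exponent in Eq.~(\ref{main}) is the largest possible for the mean square displacement. If $\psi'$ and $x\psi$ are square integrable, energy conservation bounds $\|\psi_t'\|$, and so $\|x\psi_t\|\le C(1+t)$ \cite{RS}. Thus $\|x\psi_t\|^2=t^{2-o(1)}$. For $\lambda=0$, Theorem 1.1 of Ref.~\cite{DSS} states that, for any $V\ne0$, $H$ almost surely has pure point spectrum with exponentially decaying eigenfunctions. Pure point spectrum forces $\|x\psi_t\|^2/t^2\to0$ \cite{Simon}. In that case the $o(1)$ cannot be removed, and almost ballistic motion at all large times coexists with exponential localization of every eigenstate.

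We next consider the disorder average $\Av$.

\emph{(D) At every energy inside a band,}
\begin{equation}
\label{upper}
\Av\,T_N\le4\exp(-cN\rho^2\sin^22\theta),
\end{equation}
\emph{with $c$ depending only on $p$. In a neighborhood of an admissible resonance,}
\begin{equation}
\label{lower}
\Av\,T_N^{-1}\le2\exp(CN|b|^2).
\end{equation}

To prove Eq.~(\ref{upper}) we use an averaged unitary operator, as in Refs.~\cite{Furst,SVW}. A matrix $M$ with rows $(A,\bar B)$ and $(B,\bar A)$ and determinant $1$ acts on the unit circle by $Mz=(Az+\bar B)/(Bz+\bar A)$. It acts unitarily on $L^2$ of the circle, with normalized arc length, by
\[
(U_Mf)(z)=|(M^{-1})'(z)|^{1/2}f(M^{-1}z).
\]
Let $U_0,U_1$ correspond to $M_0,M_1$, and put $P=(1-p)U_0+pU_1$. Then $P^N$ is the average of $U_M$ over the products $M$ of $N$ factors. Since $\langle1,U_M1\rangle$ is the mean of $|A-Bz|^{-1}\ge1/(2|A|)$,
\[
\Av\,T_N\le\Av\,T_N^{1/2}\le2\|P^N\| .
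\]

Put $\sigma=|\sin2\theta|$ and assume $\rho\sigma>0$. We claim that for every finite positive measure $\nu$ on the circle, in total variation norm,
\begin{equation}
\label{rigid}
d\equiv\max_{l=0,1}\|M_l\nu-\nu\|\ge\rho\sigma\|\nu\|/16 .
\end{equation}
Normalize $\|\nu\|=1$ and let $\nu_s=\int z^sd\nu$. Since $M_0z=e^{2i\theta}z$, we have $|\nu_1|\le d/\sigma$ and $|\nu_2|\le d/(2\sigma)$. Up to a constant phase, $M_1z=(w+\rho)/(1+\rho w)$, where $w$ is a fixed rotation of $z$. We use the identity
\[
\mathrm{Re}\,\frac{w+\rho}{1+\rho w}-\mathrm{Re}\,w=\frac{2\rho\,(\mathrm{Im}\,w)^2}{|1+\rho w|^2}\ge\frac\rho4\,(1-\mathrm{Re}\,w^2).
\]
Integrating it against $\nu$, and using $|\int M_1z\,d\nu|\le|\nu_1|+d$, gives
\[
\rho/4\le d+2|\nu_1|+|\nu_2|/4\le4d/\sigma ,
\]
which is Eq.~(\ref{rigid}).

Now let $\|f\|=1$, $f_n=P^nf$, and $p_*=\min(p,1-p)$. We have
\[
\|f_n\|^2-\|f_{n+1}\|^2=(1-p)\|U_0f_n-f_{n+1}\|^2+p\|U_1f_n-f_{n+1}\|^2,
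\]
so $\sum_n\|U_lf_n-f_{n+1}\|^2\le1/p_*$ for $l=0,1$. Take the measure $\nu$ with density $\sum_{n<L}|f_n|^2$. Its mass is at least $L\|f_L\|^2$, and $M_l\nu$ has density $\sum_{n<L}|U_lf_n|^2$. Consequently
\[
d\le2+2\max_l\sum_{n<L}\|U_lf_n-f_{n+1}\|\le4\sqrt{L/p_*}.
\]
With Eq.~(\ref{rigid}), this gives $\|P^L\|^2\le64/(\rho\sigma\sqrt{p_*L})$. For $L=\lceil2^{16}/(p_*\rho^2\sigma^2)\rceil$ we get $\|P^L\|\le\frac12$. Hence $\|P^N\|\le2^{1-N/L}$, and Eq.~(\ref{upper}) follows.

For Eq.~(\ref{lower}), let $Y_n=\Av(|\alpha_n|^2+|\beta_n|^2)$ and $Z_n=\Av\,\alpha_n\bar\beta_n$. Then $Y_0=1$, $Z_0=0$, and $|Z_n|\le Y_n/2$. Equation (\ref{M}) gives
\begin{align*}
Y_{n+1}&=(1+2p|b|^2)Y_n+4p\,\mathrm{Re}(abZ_n),\\
Z_{n+1}&=\mu Z_n+pe^{2i\theta}\bar b\,(aY_n+\bar b\bar Z_n),\qquad\mu=e^{2i\theta}(1-p+pa^2).
\end{align*}
Near an admissible resonance, $\mu$ is close to $i$. Summing the second equation therefore gives $|\sum_{n<N}Z_n|\le C(Y_N+|b|\sum_{n<N}Y_n)$. Summing the first gives
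\[
Y_N\le1+C|b|Y_N+C|b|^2\sum_{n<N}Y_n .
\]
For small $|b|$, the discrete Gronwall inequality yields $Y_N\le2e^{CN|b|^2}$. Since $\Av\,T_N^{-1}\le Y_N$, the proof of (D) is complete.

Jensen's inequality now gives two-sided estimates near an admissible resonance $E_j=k_j^2$ of order exactly $m$. The Lyapunov exponent $-\lim\Av\ln T_N/2N$ lies between two positive multiples of $|E-E_j|^{2m}$, in agreement with Ref.~\cite{JSS}. The integral of $\Av\,T_N$ over a small fixed interval around $E_j$ lies between two positive multiples of $N^{-1/(2m)}$.

To measure the combined effect of all the resonances, fix a temperature $\tau>0$ and define
\[
G_N=\int\Av\,T_N(E)\,e^{-E/\tau}dE ,
\]
where the integral runs over the bands of the host. At any fixed chemical potential, the mean Landauer conductance lies between two constant multiples of $G_N$, because the derivative of the Fermi function is comparable to $e^{-E/\tau}$ on $E\ge0$. A simple resonance contributes a term of order $N^{-1/2}$. With unbounded orders, $G_N$ decays more slowly than any power. The best possible rate is the following.

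\emph{(E) For every $\lambda\ge0$ and every defect whose reflection amplitude is not identically zero,}
\begin{equation}
\label{Gup}
G_N\le C\exp[-c(\ln N)^{2/3}].
\end{equation}
\emph{For $\lambda=0$ and the smooth defect (\ref{example}), and for large $N$,}
\begin{equation}
\label{Glow}
G_N\ge\exp[-C(\ln N)^{2/3}(\ln\ln N)^{4/3}].
\end{equation}

The lower bound holds for every realization. If $|k-k_j|\le N^{-1/m_j}$, Eq.~(\ref{small}) gives $N|b|\le\frac18$. Since $\|M_1\|=|a|+|b|\le e^{|b|}$, we have $T_N\ge e^{-1/4}$ there. Therefore, for every $j\ge2$,
\[
G_N\ge N^{-1/m_j}\,e^{-(k_j+1)^2/\tau}.
\]
Choosing $2^j$ within a factor $2$ of $(\ln N)^{1/3}(\ln\ln N)^{2/3}$ gives Eq.~(\ref{Glow}).

For the upper bound, a direct multiplication shows that
\[
\mathrm{tr}\,(M_0M_1M_0^{-1}M_1^{-1})=2+4|b|^2\sin^2\theta .
\]
The trace is unchanged if we use the ordinary transfer matrices for $(u,u')$, whose entries are entire in $k$ and bounded by $Ce^{C|k|}$. Hence
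\[
F_1=\sin^22\theta,\qquad F_2=|b|^2\sin^2\theta\,\sin^22\theta
\]
extend to entire functions with bounds of the same form, and neither vanishes identically. From $\rho^2=|b|^2/(1+|b|^2)$ we get $\rho^2\sin^22\theta\ge\frac12\min(F_1,F_2)$ inside the bands.

We use Cartan's minimum modulus theorem \cite{Levin}. It states that if $F$ is entire, $F(0)=1$, and $0<\eta<1$, then
\[
\ln|F(z)|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)\ln\max_{|z'|\le2eR}|F(z')|
\]
for $|z|\le R$, outside discs whose radii add up to at most $4\eta R$. Apply it to $F_1$ and $F_2$, recentered and normalized at a point where they do not vanish. For $K\ge1$, it shows that both have modulus at least $N^{-1/2}$ on $[0,K]$, outside a set of length at most $CKN^{-c/K}$. Equation (\ref{upper}) then gives
\begin{equation}
\label{three}
G_N\le C\big(e^{-c\sqrt N}+KN^{-c/K}+e^{-K^2/\tau}\big),
\end{equation}
where the last term accounts for $k>K$. Taking $K=(\ln N)^{1/3}$ proves Eq.~(\ref{Gup}), and with it (E). With $K$ fixed, the first two terms show that the contribution of any bounded energy window decays as a power of $N$. Infinitely many resonances are thus necessary for a slower decay.

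In summary, the infinite family of resonances found in the CRDM can be turned into a gain in every exponent once the shape of the defect is adjusted. On any Kronig-Penney host, an arbitrarily small change of the defect produces resonances of any prescribed orders. The number of extended states then rises from $N^{1/2}$ to $N^{1-o(1)}$, and the mean square displacement from $t^{3/2}$ to $t^{2-o(1)}$. The conductance can decay as slowly as $\exp[-(\ln N)^{2/3+o(1)}]$, and no reflecting defect does better. These laws are asymptotic, and the constants deteriorate with the order of the resonance. The exponents in (C) are not claimed to be sharp at fixed $m$, and pure point spectrum has been quoted only for $\lambda=0$. The borderline case $\ell=1$ of (B), and the factor $(\ln\ln N)^{4/3}$ between the bounds in (E), are left open.

\end{document}
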